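\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\coker}{coker}

\title{The linear operators of divide and color models with any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

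\begin{document}
\maketitle

\begin{abstract}
We consider the linear operator sending the law of a random partition of $n$ points to the law of its \emph{divide and color (DC) model}, when there are $k$ colors with arbitrary probabilities. Forsstr\"om and Steif found its rank and range for $k=2$. For every $k$ and every color distribution, we find the rank and range up to at most $Cn^C(k-2)^n$ dimensions, which for $k=2$ is their result. We obtain exact answers for all $n$ for every distribution on three colors, and for a one-parameter family of distributions on any number of colors. We also decide in all cases whether the kernel is trivial, and apply this to the fuzzy Potts model.

\medskip\noindent
MSC 2020 \emph{subject classifications.} Primary 60G99; secondary 05A18, 13A50.
\end{abstract}

\section{Introduction, notation and statement of results}

Coloring the pieces of a random partition independently is an easy way to produce dependent random variables. The construction was studied in general, with two colors, in \cite{ST}. For percolation and random cluster partitions it has long been used with more colors; see \cite{Hag,Bal}. Throughout, $[n]=\{1,\dots,n\}$, and $p=(p_1,\dots,p_k)$ is a probability vector with $k\ge2$ positive entries.

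\begin{definition}
Choose a random partition of $[n]$ with law $q$. Give each partition element a color in $[k]$ with law $p$, independently of the partition and of the other elements, and let $X_i$ be the color of the element containing $i$. We call $X=(X_i)_{i\in[n]}$ a \emph{divide and color (DC) model}, and $q$ a \emph{color representation} of $X$.
\end{definition}

Let $\B_S$ be the set of partitions of $S$ and put $\B_n=\B_{[n]}$. We write $\|\sigma\|$ for the number of elements of a partition $\sigma$, and $\sigma\lhd\rho$ if the string $\rho\in[k]^n$ is constant on each of them. The law of $X$ is then $A_{n,p}\,q$, where $A_{n,p}\colon\mathbb R^{\B_n}\to\mathbb R^{[k]^n}$ has entries
\[
A_{n,p}(\rho,\sigma)\coloneqq
\begin{cases}\prod_{B\in\sigma}p_{\rho(B)}&\text{if }\sigma\lhd\rho\\ 0&\text{otherwise.}\end{cases}
\]

The main result of Forsstr\"om and Steif \cite[Theorems 1.2 and 1.4]{FS} concerns $k=2$. If $p_1\ne p_2$, the rank is $2^n-n$ and the range is cut out by conditions on the one-dimensional marginals. If $p_1=p_2$, the rank is $2^{n-1}$ and the range is cut out by symmetry. This was applied to Ising models in \cite{For}. For $k\ge3$, the only case that we have found in the literature is that of uniform $p$, which is a basic fact about the partition algebra \cite{Jon}. There, M\"obius inversion shows that the range consists of all vectors invariant under permutations of the colors, so the rank is the number of partitions with at most $k$ elements.

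To describe the range in general, let $G$ be the group of permutations of $[k]$ which preserve $p$. For colors $a\ne b$, let $\rho^{ab}$ be the string obtained from $\rho$ by replacing each $a$ and each $b$ by a new symbol $*$. Let $Q_{n,p}$ be the space of all $\nu\in\mathbb R^{[k]^n}$ satisfying the following conditions.
\begin{enumerate}
\item[(C1)] $\nu(g\circ\rho)=\nu(\rho)$ for all $g\in G$ and all $\rho$.
\item[(C2)] For all $a\ne b$, all $i\in[n]$ and all strings $\omega$,
\[
p_b\sum_{\rho\colon\rho^{ab}=\omega,\ \rho(i)=a}\nu(\rho)=p_a\sum_{\rho\colon\rho^{ab}=\omega,\ \rho(i)=b}\nu(\rho).
\]
\item[(C3)] If $a\neq b$ and $p_a+p_b=p_c$, then $\sum_{\rho\colon\rho^{ab}=\omega}\nu(\rho)$ is unchanged when the symbols $*$ and $c$ are interchanged in $\omega$.
\end{enumerate}
Finally, with $m_{ab}\coloneqq|\{c\colon p_c=p_a+p_b\}|$ and $I(\cdot)$ an indicator, put
\[
\alpha\coloneqq\sum_{a<b}I(p_a\ne p_b),\qquad
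\beta\coloneqq\sum_{a<b}\bigl(1+I(p_a=p_b)\bigr)\frac{m_{ab}}{m_{ab}+1}.
\]

\begin{theorem}\label{t:general}
For every $k$ and $p$, there is a constant $C$ such that the following holds for all $n\ge1$. The range of $A_{n,p}$ is a subspace of $Q_{n,p}$ of codimension at most $Cn^C(k-2)^n$, and
\[
\Bigl|\rank A_{n,p}-\frac{k^n-\alpha n(k-1)^{n-1}-\beta(k-1)^n}{|G|}\Bigr|\le Cn^C(k-2)^n.
\]
\end{theorem}

When $k=2$ the error term is zero, and we recover both of the theorems from \cite{FS} quoted above. For almost every $p$, the expansion continues to an identity. We let $A_{0,p}$ have rank $1$.

\begin{theorem}\label{t:generic}
Assume that different subsets of $[k]$ have different $p$-probabilities. Then there are polynomials $\phi_K$, $\emptyset\ne K\subseteq[k]$, each depending only on the ratios between the $p_c$ with $c\in K$, such that
\[
\sum_{n\ge0}\rank A_{n,p}\,\frac{z^n}{n!}=\sum_{\pi\in\B_k}e^{\|\pi\|z}\prod_{K\in\pi}\phi_K(z).
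\]
\end{theorem}

The number $2^n-n$ counts the partitions with at most one nonsingleton element. Our next result extends the formula in this form to every $k$.

\begin{theorem}\label{t:family}
Let $p$ be proportional to $(1,\dots,1,t)$, where $t>0$ and $t\notin[k-1]$. Then the range of $A_{n,p}$ is $Q_{n,p}$, and its rank is the number of partitions of $[n]$ with at most $k-1$ nonsingleton elements.
\end{theorem}

For three colors we can treat every distribution. Put
\begin{align*}
a_n&\coloneqq\tfrac12(3^n+1)-n2^{n-1}+\tbinom n2,\qquad\quad \odd_n(l)\coloneqq\textstyle\sum_{m\ge l,\ m\text{ odd}}\binom nm,\\
b_n&\coloneqq3^n-3n2^{n-1}+n+3\tbinom n2+2\tbinom n3-6\tbinom n5-10\tbinom n6-\tbinom n7.
\end{align*}

\begin{theorem}\label{t:three}
Let $k=3$, $p_1\le p_2\le p_3$ and $n\ge1$. Then
\[
\rank A_{n,p}=\begin{cases}
(3^{n-1}+1)/2&\text{if }p=(\frac13,\frac13,\frac13)\\
a_n-\odd_n(5)&\text{if }p=(\frac14,\frac14,\frac12)\\
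a_n&\text{for all other $p$ with two equal entries}\\
b_n-\odd_n(7)&\text{if }p=(\frac16,\frac13,\frac12)\\
b_n-\odd_n(9)&\text{for all other $p$ with $p_1<p_2<p_3=\frac12$}\\
b_n&\text{if }p_1<p_2<p_3\ne\frac12.
\end{cases}
\]
In the first three cases the range is $Q_{n,p}$. In the last three, a vector in $Q_{n,p}$ lies in the range if and only if each of its marginals on $m\le7$ sites lies in the range of $A_{m,p}$.
\end{theorem}

\begin{remark}
It follows that for $|K|=1,2,3$, the polynomial $\phi_K$ in Theorem~\ref{t:generic} equals
\[
1,\qquad -z,\qquad z+\tfrac32z^2+\tfrac13z^3-\tfrac1{20}z^5-\tfrac1{72}z^6-\tfrac1{5040}z^7
\]
respectively. We do not compute $\phi_K$ for $|K|\ge4$, and the constant in Theorem~\ref{t:general} is not explicit.
\end{remark}

We now turn to uniqueness of color representations. For two colors, \cite[Theorem 2.1]{ST} shows that the kernel is trivial exactly for $n\le2$ if $p_1=p_2$, and exactly for $n\le3$ otherwise. In general, let $N(p)$ be the least common denominator of $p_1,\dots,p_k$, with $N(p)=\infty$ if some $p_c$ is irrational.

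\begin{theorem}\label{t:injective}
For all $k$, $p$ and $n$, the kernel of $A_{n,p}$ is trivial if and only if
\[
n\le\min\bigl(2k-1,\,N(p)\bigr).
\]
\end{theorem}

As an application, take the $s$-state Potts model on the complete graph on $[n]$, with coupling constant $J\in(0,\infty)$ and no external field. Group the states into $k$ classes of sizes $s_1,\dots,s_k$ and record only the class at each site. By \cite{ES}, this fuzzy Potts model is a DC model with $p_c=s_c/s$, the random cluster model being a color representation.

\begin{corollary}\label{c:potts}
The color representations of this model form a polytope of dimension $|\B_n|-\rank A_{n,p}$. The random cluster model is the only one if and only if $n\le\min(2k-1,\,s/\gcd(s_1,\dots,s_k))$.
\end{corollary}

Our proofs identify the range with the multilinear part of an algebra of weighted power sums in vector variables. Such algebras were studied geometrically by Spink and Tseng \cite{SpT}. For scalar variables, which only see exchangeable $\nu$, more is known. There (C2) is the quasi-invariance condition of Sergeev and Veselov \cite{SV}, and a condition of the form (C3) appears in Etingof and Rains \cite{ER}. These papers show that such conditions describe the algebra for generic weights of the forms $(a,\dots,a,1,\dots,1)$ and $(a+1,a,\dots,a,1,\dots,1)$. Brookner, Corwin, Etingof and Sam \cite{BCES} studied the Hilbert series for three scalar variables, partly by computer, and the weights $(1,1,2)$ and $(1,2,3)$ are already exceptional in their work. We borrow from \cite{BCES} a finiteness argument and the use of formal neighborhoods. Passing between multilinear parts and a bounded number of coordinates is standard for twisted commutative algebras \cite{SS}.

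Section~\ref{s:poly} sets up the polynomial description. Theorems~\ref{t:general} and~\ref{t:generic} are proved in Section~\ref{s:general}, Theorem~\ref{t:injective} and Corollary~\ref{c:potts} in Section~\ref{s:kernel}, and Theorems~\ref{t:family} and~\ref{t:three} in Section~\ref{s:exact}.

\section{A polynomial description of the operators}\label{s:poly}

We use complex scalars, which changes no dimensions. Fix $d\ge1$ and let $\cS$ be the ring of polynomials in $x=(x_1,\dots,x_k)$, where $x_c=(x_{c,1},\dots,x_{c,d})\in\C^d$. Let $\cR\subseteq\cS$ be the algebra generated by
\[
P_f\coloneqq\sum_cp_cf(x_c),\qquad f\text{ a polynomial on }\C^d.
\]
Put $\nabla_{ab}\coloneqq p_a^{-1}\nabla_{x_a}-p_b^{-1}\nabla_{x_b}$. Let $\cQ$ consist of the $G$-invariant $F\in\cS$ with the following two properties on each subspace $\{x_a=x_b\}$: the vector $\nabla_{ab}F$ vanishes there, and if $p_c=p_a+p_b$, then $F$ is symmetric there in $x_c$ and the common value of $x_a,x_b$. By the product rule, $\cQ$ is an algebra. It contains each $P_f$, and so $\cR\subseteq\cQ$.

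When $d=n$, identify $\nu$ with $\sum_\rho\nu(\rho)\prod_ix_{\rho(i),i}$, and call such polynomials \emph{multilinear}. The column of $A_{n,p}$ indexed by $\sigma$ becomes
\[
P_\sigma\coloneqq\prod_{B\in\sigma}\sum_cp_c\prod_{i\in B}x_{c,i}.
\]
Hence the range of $A_{n,p}$ is the multilinear part of $\cR$. Comparing coefficients shows that $Q_{n,p}$ is the multilinear part of $\cQ$.

\subsection{Centering}

Let $\bar x\coloneqq\sum_cp_cx_c$, and let a superscript $0$ denote the elements invariant under simultaneous translation of all $x_c$. Then $\cS=\C[\bar x]\otimes\cS^0$. A subalgebra $M$ which contains the coordinates of $\bar x$ and is stable under translations is stable under each $\partial/\partial\bar x_i$. Taylor's formula therefore gives
\begin{equation}\label{e:split}
M=\C[\bar x]\otimes M^0,
\end{equation}
and we may identify $M^0$ with the restriction of $M$ to $\{\bar x=0\}$. This applies to $\cR$ and $\cQ$. In particular,
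\begin{equation}\label{e:binom}
\rank A_{n,p}=\sum_m\binom nm r_m,
\end{equation}
where $r_m$ is the dimension of the multilinear part of $\cR^0$ for $d=m$. That space is spanned by the restrictions of the $P_\sigma$ for which $\sigma\in\B_m$ has no singletons.

\subsection{Reducing the number of coordinates}\label{s:sw}

We use the standard theory of polynomial representations of $GL_d$; see \cite[Chapter I, Appendix A]{Mac}. For such a representation $M$, put
\[
h_n(M)\coloneqq\sum_{\lambda\vdash n}\dim(\lambda)\,[M:\lambda].
\]
Here $\dim(\lambda)$ is the number of standard tableaux of shape $\lambda$, and $[M:\lambda]$ is the dimension of the space of highest weight vectors of weight $\lambda$. The function $h_n$ is additive in exact sequences, and for $d=n$ it is the dimension of the multilinear part. The Littlewood--Richardson rule gives
\begin{equation}\label{e:LR}
h_n(M\otimes M')\le\sum_m\binom nm h_m(M)h_{n-m}(M'),
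\end{equation}
with equality if the largest numbers of rows occurring in $M$ and $M'$ have sum at most $d$.

The action of $GL_d$ on $\C^d$ preserves all the algebras above. Only shapes with at most $k$ rows occur in $\cS$, and only shapes with at most $k-1$ rows occur in $\cS^0$. A highest weight vector whose shape has $l$ rows involves only the first $l$ coordinates of the $x_c$. Whether it lies in $\cR$ or $\cQ$ does not depend on $d\ge l$, as one sees by setting the other coordinates to zero. Thus, for all $n$ and $m$,
\[
\rank A_{n,p}=h_n(\cR)\text{ and }\dim Q_{n,p}=h_n(\cQ)\text{ if }d=k,\qquad r_m=h_m(\cR^0)\text{ if }d=k-1.
\]

\subsection{An urn identity}

Let $(t)_j\coloneqq t(t-1)\cdots(t-j+1)$ and $\kappa(\sigma)\coloneqq\prod_{B\in\sigma}(-1)^{|B|-1}(|B|-1)!$. Counting permutations by their cycles gives $\sum_{\sigma\in\B_j}\kappa(\sigma)t^{\|\sigma\|}=(t)_j$. Applying this to each color class of $\rho$, we get
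\begin{equation}\label{e:urn}
\sum_{\sigma\in\B_n}\kappa(\sigma)\theta^{\|\sigma\|}A_{n,p}(\rho,\sigma)=\prod_c(\theta p_c)_{|\rho^{-1}(c)|},\qquad\theta\in\mathbb R.
\end{equation}
For $\theta<0$, this is the familiar fact that coloring an Ewens partition yields a P\'olya urn \cite{BM}. We will use it with $\theta>0$.

\section{Rank and range for an arbitrary color distribution}\label{s:general}

In this section $d=k$. We begin with two lemmas. The facts about completions that we use are in \cite[Chapter 10]{AM}. Write $\mu_x\coloneqq\sum_cp_c\delta_{x_c}$.

\begin{lemma}\label{l:local}
The algebra $\cR$ is finitely generated, $\cS$ is a finite $\cR$-module, and the maximal ideals of $\cR$ correspond to the measures $\mu_x$. Fix such a measure $\mu$, with atoms $z_j$, let $\Phi\coloneqq\{x\colon\mu_x=\mu\}$, and let a hat denote completion at $\mu$. Then $\widehat\cS$ is the product of the power series rings at the points of $\Phi$, and $\widehat\cR$ is the closed subalgebra generated by the elements $P_{j,f}$ whose component at $x^0\in\Phi$ is
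\[
\sum_{c\colon x^0_c=z_j}p_cf(x_c).
\]
\end{lemma}

\begin{proof}
The homogeneous polynomials $\sum_cp_cx_{c,i}^l$ with $l\in[k]$ and $i\in[d]$ have no common zero other than $0$. To see this, fix $i$, group the equal nonzero values among the $x_{c,i}$, and use Vandermonde's determinant and the positivity of $p$. So $\cS$, and hence $\cR$, is a finite module over the algebra generated by these polynomials. Every maximal ideal of $\cR$ therefore comes from a point $x$, and two points give the same ideal exactly when their measures agree.

The description of $\widehat\cS$ is the usual one for a finite extension, and the completion of a submodule of $\cS$ is its closure in $\widehat\cS$. We have $P_f=\sum_jP_{j,f}$. Conversely, $P_{j,f}=\lim_LP_{fg_L}$, where the polynomial $g_L$ agrees to order $L$ with $1$ at $z_j$ and with $0$ at the other atoms.
\end{proof}

\begin{lemma}\label{l:growth}
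Let $0\le j\le k$, and let $M$ be a finite $\cR$-module with a compatible polynomial action of $GL_k$. Assume that $\widehat M=0$ whenever $\mu$ has more than $j$ atoms. Then, for some $C$, we have $h_n(M)\le Cn^Cj^n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
If $j=0$, then $M=0$. Otherwise, let $\mathcal J\subseteq\cR$ be the ideal of elements vanishing whenever the $x_c$ take at most $j$ values. By the Nullstellensatz, some power of $\mathcal J$ annihilates $M$. Each $\mathcal J^iM/\mathcal J^{i+1}M$ is a quotient of $V\otimes\cR/\mathcal J$ for a finite-dimensional polynomial representation $V$. By restriction, $\cR/\mathcal J$ embeds in a finite sum of polynomial rings in $j$ vectors, each of which has $h_n=j^n$. Now apply \eqref{e:LR}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{t:general}]
For $a\ne b$, let $\cS_{ab}$ be the ring of polynomials on $\{x_a=x_b\}$. Its $k-1$ vector variables are indexed by the colors left after $a$ and $b$ are merged into a color $*$ of probability $p_a+p_b$. Let $G_{ab}$ be the group of probability preserving permutations of these colors, and $H_{ab}$ the stabilizer of $*$. Then $H_{ab}$ has index $m_{ab}+1$ in $G_{ab}$, and it is also the subgroup of $G$ fixing both $a$ and $b$.

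Let $E$ contain one unordered pair $\{a,b\}$ from each $G$-orbit, and define
\[
\Psi\colon\cS^G\to\cU\coloneqq\bigoplus_{\{a,b\}\in E}\cS_{ab}^{H_{ab}}/\cS_{ab}^{G_{ab}}\ \oplus\bigoplus_{\{a,b\}\in E,\ p_a\ne p_b}\cS_{ab}^{H_{ab}}\otimes\C^k
\]
by restricting $F$ and $\nabla_{ab}F$, respectively, to $\{x_a=x_b\}$. Since $\cR\subseteq\cQ$, this map is $\cR$-linear. It commutes with $GL_k$, where $\C^k$ is the standard representation. If $p_a=p_b$, then symmetry already forces $\nabla_{ab}F=0$ on $\{x_a=x_b\}$. Hence $\ker\Psi=\cQ$.

\setcounter{step}{0}
\begin{step}
The completions of $\cQ/\cR$ and $\coker\Psi$ vanish if $\mu$ has at least $k-1$ atoms.
\end{step}

If $\mu$ has $k$ atoms, then $\widehat\cU=0$ and $\Phi$ is a single free $G$-orbit. So $\widehat{\cS^G}$ is the power series ring at one point of $\Phi$. By Lemma~\ref{l:local}, $\widehat\cR$ contains all of its variables, and the claim follows.

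Suppose that $\mu$ has $k-1$ atoms. Its masses arise from $p$ by replacing two entries $p_a,p_b$ by their sum. The sum differs from both entries, so the masses determine the multiset $\{p_a,p_b\}$, and hence a unique $\{a,b\}\in E$. Only this pair contributes to $\widehat\cU$. Put $m=m_{ab}$ and let $z_0,\dots,z_m$ be the atoms of mass $p_a+p_b$. There are $m+1$ $G$-orbits in $\Phi$, the $j$th being represented by a point with $x_a=x_b=z_j$. The stabilizer of this point is generated by the transposition $(a\,b)$ if $p_a=p_b$, and is trivial otherwise.

At the $j$th point we use the coordinates $u_j\coloneqq x_a-x_b$ and $y=(y_l)$, where $z_l+y_l$ is the $p$-weighted mean of those $x_c$ which are based at the atom $z_l$. Then
\[
\widehat{\cS^G}=\prod_{j=0}^m\C[[y,u_j]],
\]
where only series even in $u_j$ are allowed if $p_a=p_b$. In the same way, the completion of $\cS_{ab}^{H_{ab}}$ is $\C[[y]]^{m+1}$, and that of $\cS_{ab}^{G_{ab}}$ is its diagonal. In these coordinates $\nabla_{ab}=(p_a^{-1}+p_b^{-1})\nabla_{u_j}$. So $\widehat\Psi$ records the terms of degree $0$ in the $u_j$ modulo the diagonal, together with the terms of degree $1$. It is therefore onto. Its kernel is the sum of the diagonal copy of $\C[[y]]$ and the space of allowed series of order at least $2$ in the $u_j$.

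By Lemma~\ref{l:local}, $\widehat\cR$ contains the diagonal copy of $\C[[y]]$. For $f$ homogeneous of degree $l\ge2$, it also contains the sum of $p_cf(x_c-z_j-y_j)$ over those $c$ which are based at $z_j$. This element is zero in all factors except the $j$th, where it equals
\[
\frac{p_ap_b^l+p_b(-p_a)^l}{(p_a+p_b)^l}\,f(u_j).
\]
The coefficient is nonzero unless $l$ is odd and $p_a=p_b$. Hence $\widehat\cR=\ker\widehat\Psi$. Since completion is exact, Step 1 follows.

\begin{step}
The two bounds in the theorem hold.
\end{step}

Step 1 and Lemma~\ref{l:growth} bound $h_n(\cQ/\cR)$ and $h_n(\coker\Psi)$ by $Cn^C(k-2)^n$. The first of these numbers is the codimension in the theorem. Moreover,
\[
h_n(\cR)=h_n(\cS^G)-h_n(\cU)+h_n(\coker\Psi)-h_n(\cQ/\cR).
\]
Now $h_n(\cS^G)$ is the number of $G$-orbits in $[k]^n$, which by Burnside's lemma is $k^n/|G|+O((k-2)^n)$. The same argument and the equality case of \eqref{e:LR} give
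\[
h_n(\cU)=\sum_{\{a,b\}\in E}\frac{\frac{m_{ab}}{m_{ab}+1}(k-1)^n+I(p_a\ne p_b)\,n(k-1)^{n-1}}{|H_{ab}|}+O\bigl(n(k-2)^n\bigr).
\]
Both errors are zero for $k=2$. The orbit of $\{a,b\}$ has $|G|/|H_{ab}|$ elements if $p_a\ne p_b$, and half as many otherwise. So the last sum equals $(\alpha n(k-1)^{n-1}+\beta(k-1)^n)/|G|$, as required.
\end{proof}

\subsection{The case of distinct subset sums}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
Let $Z_K(z)$ be the generating function in the theorem for the distribution $p$ conditioned on $K$. Put $c_\pi\coloneqq(-1)^{\|\pi\|-1}(\|\pi\|-1)!$ and define
\[
\phi_K(z)\coloneqq e^{-z}\sum_{\pi\in\B_K}c_\pi\prod_{L\in\pi}Z_L(z).
\]
The stated identity follows by M\"obius inversion, so we need only show that $\phi_K$ is a polynomial. If $|K|=1$, then $\phi_K=1$. The hypothesis passes to subsets, and so we may take $K=[k]$.

For $\pi\in\B_k$, let $\cR_\pi$ be the algebra generated by the sums $\sum_{c\in L}p_cf(x_c)$ with $L\in\pi$. It lies between $\cR$ and $\cS$, and grows when $\pi$ is refined. It is a tensor product over $L\in\pi$, and Section~\ref{s:sw} applies to it, so
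\[
\sum_nh_n(\cR_\pi)\frac{z^n}{n!}=\prod_{L\in\pi}Z_L(z).
\]
For a set $Y$ of two-element partitions of $[k]$, let $\pi(Y)$ be their coarsest common refinement, with $\pi(\emptyset)=\{[k]\}$. The inclusions between the modules $\cR_{\pi(Y)}$ form a commutative cube. With the usual signs, this gives a complex $\mathcal C$ of finite $\cR$-modules with $\mathcal C^j=\bigoplus_{|Y|=j}\cR_{\pi(Y)}$.

We have $\sum_{Y\colon\pi(Y)=\pi}(-1)^{|Y|}=c_\pi$, as in Rota's crosscut theorem. Indeed, summing either side over all $\pi$ coarser than or equal to a given $\pi'$ yields $I(\|\pi'\|=1)$. Therefore
\begin{equation}\label{e:euler}
e^z\phi_{[k]}(z)=\sum_j(-1)^j\sum_nh_n\bigl(H^j(\mathcal C)\bigr)\frac{z^n}{n!}.
\end{equation}

Let $\mu$ have at least two atoms. By hypothesis, $\Phi$ is a single point $x^0$. Choose a two-element partition $\chi$ whose elements are unions of level sets of $c\mapsto x^0_c$. As in Lemma~\ref{l:local}, $\widehat{\cR_\pi}$ is the closed algebra generated by the weighted sums over intersections of an element of $\pi$ with a level set. Hence $\widehat{\cR_{\pi(Y)}}=\widehat{\cR_{\pi(Y\cup\{\chi\})}}$ for all $Y$. So $\widehat{\mathcal C}$ is the mapping cone of an isomorphism, and is exact.

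By \eqref{e:split}, $H^j(\mathcal C)=\C[\bar x]\otimes H^j(\mathcal C^0)$. The second factor is the quotient of $H^j(\mathcal C)$ by the ideal $(\bar x)$. It is thus a finite $\cR$-module supported at the single point $\delta_0$, and so has finite dimension. Its shapes have at most $k-1$ rows. By the equality case of \eqref{e:LR}, the right hand side of \eqref{e:euler} is $e^z$ times a polynomial.
\end{proof}

\section{Triviality of the kernel}\label{s:kernel}

\begin{proof}[Proof of Theorem~\ref{t:injective}]
Write $N=N(p)$. If $A_{n,p}$ has a nontrivial kernel, then so does $A_{n+1,p}$, since we may add the singleton $\{n+1\}$ to every partition.

\setcounter{step}{0}
\begin{step}
The kernel is nontrivial for $n=N+1$ and for $n=2k$.
\end{step}

Both relations are classical; for the first, which goes back to Frobenius, see \cite{BR}. If $N<\infty$ and $n=N+1$, then every $\rho$ uses some color $c$ more than $Np_c$ times. So \eqref{e:urn} gives
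\begin{equation}\label{e:frob}
\sum_{\sigma\in\B_{N+1}}\kappa(\sigma)N^{\|\sigma\|}P_\sigma=0.
\end{equation}
If $n=d=2k$, put $f_0=g_0=1$, $f_i(z)=z_i$ and $g_i(z)=z_{k+i}$ for $i\in[k]$. The matrix $(P_{f_ig_j})_{0\le i,j\le k}$ is a sum of $k$ matrices of rank one, so its determinant is zero. Each term of the determinant is of the form $\pm P_\sigma$, and the partition into the pairs $\{i,k+i\}$ occurs exactly once. This proves Step 1.

\medskip
For the converse we use induction on $k$, starting from the trivial case $k=1$. Suppose that $2\le n\le\min(2k-1,N)$ and that $A_{n,p}\,q=0$ with $q\ne0$. Let $p^{(c)}$ be $p$ conditioned on $[k]\setminus\{c\}$.

\begin{step}
For every color $c$, the kernel of $A_{n-2,p^{(c)}}$ is nontrivial.
\end{step}

Assume that this fails for $c$. For $S\subseteq[n]$ and $\tau\in\B_{[n]\setminus S}$, put
\[
q^S_\tau\coloneqq\sum_{\eta\in\B_S}p_c^{\|\eta\|}q_{\tau\cup\eta}.
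\]
The equations $(A_{n,p}\,q)(\rho)=0$ with $\rho^{-1}(c)=S$ say that $((1-p_c)^{\|\tau\|}q^S_\tau)_\tau$ is in the kernel of $A_{n-|S|,p^{(c)}}$. Hence
\begin{equation}\label{e:rigid}
q^S_\tau=0\qquad\text{whenever }|S|\ge2.
\end{equation}
If $\sigma$ has a nonsingleton element $S$, then \eqref{e:rigid} expresses $q_\sigma$ through the values of $q$ at strictly finer partitions. So \eqref{e:rigid} determines $q$ up to a scalar. The vector $(\kappa(\sigma)p_c^{-\|\sigma\|})_\sigma$ is a solution, since $(1)_{|S|}=0$ for $|S|\ge2$. It therefore lies in the kernel, and \eqref{e:urn} yields
\[
\prod_a(p_a/p_c)_{n_a}=0\qquad\text{whenever }n_1+\dots+n_k=n.
\]
Taking $n_a=n$ shows that each $p_a/p_c$ is an integer. Their sum $1/p_c$ is then a common denominator of $p$, so $1/p_c\ge N\ge n$. We can thus choose all $n_a\le p_a/p_c$, and this makes the product nonzero, a contradiction.

\begin{step}
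No such $q$ exists.
\end{step}

Since $n-2\le2(k-1)-1$, Step 2 and the induction hypothesis give
\[
N(p^{(c)})\le n-3\le2k-4\qquad\text{for every }c.
\]
This is impossible for $k=2$. For $k\ge3$, the vector $N(p^{(c)})p^{(c)}$ consists of $k-1$ positive integers with sum at most $2k-4$, so at least two of them equal $1$. Taking $c$ with $p_c$ maximal, we see that the minimum of $p$ is attained at least twice. Now take $c$ with $p_c$ minimal. The minimum is still attained after $c$ is removed, so the entries of $N(p^{(c)})p^{(c)}$ are the numbers $p_a/p_c$, $a\ne c$. Hence $N\le1/p_c=N(p^{(c)})+1\le n-2$, contrary to $n\le N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:potts}]
On the complete graph, the random cluster model gives every partition positive probability. The vectors in the kernel of $A_{n,p}$ have sum zero, because the columns have sum one. Adding any small vector in the kernel therefore gives another color representation, which proves the first claim. The second follows from Theorem~\ref{t:injective}, as $N(p)=s/\gcd(s_1,\dots,s_k)$.
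\end{proof}

\section{Exact ranks and ranges}\label{s:exact}

\subsection{The case of $k-1$ equally likely colors}

\begin{proof}[Proof of Theorem~\ref{t:family}]
Put $\theta\coloneqq k-1+t$ and let $d=m$. Call $\sigma\in\B_m$ \emph{admissible} if it has no singletons and $\|\sigma\|\le k-1$. By \eqref{e:split} and \eqref{e:binom}, it is enough to show that the multilinear parts of $\cR^0\subseteq\cQ^0$ both have dimension equal to the number of admissible partitions.

A multilinear $F\in\cQ^0$ is a symmetric polynomial in the vectors $u_c\coloneqq x_c-x_k$, $c\in[k-1]$. It can therefore be written uniquely as
\[
F=\sum_{\sigma\in\B_m,\ \|\sigma\|\le k-1}F(\sigma)\psi_\sigma,\qquad
\psi_\sigma\coloneqq\sum_\iota\prod_{B\in\sigma}\prod_{i\in B}u_{\iota(B),i},
\]
where the $F(\sigma)$ are scalars and $\iota$ runs over the injections of $\sigma$ into $[k-1]$.

\setcounter{step}{0}
\begin{step}
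For every $t>0$, $F$ is determined by its coefficients at admissible partitions.
\end{step}

The operator $\nabla_{k-1,k}$ is a nonzero multiple of $t\nabla_{u_{k-1}}+\sum_c\nabla_{u_c}$. Let $\tau=\{B_1,\dots,B_j\}$ be a partition of $[m]\setminus\{i\}$ with $j<k-1$, and let $\tau_l$ be obtained by adding $i$ to $B_l$. The monomial $\prod_{l\le j}\prod_{i'\in B_l}u_{l,i'}$ does not involve $u_{k-1}$, so its coefficient in the $i$th component of $\nabla_{k-1,k}F$ is zero. That is,
\[
(\theta-j)F\bigl(\tau\cup\{\{i\}\}\bigr)+\sum_{l=1}^jF(\tau_l)=0.
\]
As $\theta>j$, the claim follows by induction on the number of partition elements.

\begin{step}
For each admissible $\sigma$, there is a multilinear $F\in\cR^0$ with $F(\sigma)\ne0$ and with $F(\tau)=0$ for all other $\tau$ satisfying $\|\tau\|\le\|\sigma\|$.
\end{step}

Write $\sigma=\{B_1,\dots,B_j\}$ and choose $i_l\in B_l$. For $z_1,\dots,z_{2j+1}\in\C^m$, put
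\[
g(z_1,\dots,z_{2j+1})\coloneqq\prod_{l=1}^j\Bigl[(z_{l,i_l}-z_{j+l,i_l})\prod_{i\in B_l\setminus\{i_l\}}(z_{l,i}-z_{2j+1,i})\Bigr],
\]
and define
\[
F\coloneqq\sum_{\rho\in[k]^{2j+1}}\ \prod_c(\theta p_c)_{|\rho^{-1}(c)|}\ g(x_{\rho(1)},\dots,x_{\rho(2j+1)}).
\]
This is multilinear and translation invariant. Expanding $g$ into monomials and using \eqref{e:urn} writes $F$ as a linear combination of products of the $P_f$. Hence $F\in\cR^0$.

Now set $x_{j+1}=\dots=x_k=0$, and consider a string $\rho$ giving a nonzero term. Each color $c\le j$ is used at most once, because $\theta p_c=1$. Each of the $j$ pairs of positions $\{l,j+l\}$ must carry such a color. So each pair carries exactly one, and position $2j+1$ carries none. Since $|B_l|\ge2$, the position carrying it must be $l$. Thus $\rho$ permutes $[j]$, and the other $j+1$ positions receive arbitrary colors larger than $j$. By Vandermonde's identity, the total weight of the latter choices is $(\theta-j)_{j+1}$.

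Consequently $F$ and $(\theta-j)_{j+1}\psi_\sigma$ have the same restriction. This restriction kills the $\psi_\tau$ with $\|\tau\|>j$ and keeps the others linearly independent. Finally, $(\theta-j)_{j+1}\ne0$, since $j\le k-1<\theta$ and $\theta\notin\{k,\dots,2k-2\}$. This proves Step 2.

\medskip
The polynomials from Step 2 are linearly independent by triangularity, and Step 1 supplies the matching upper bound.
\end{proof}

\begin{remark}
The condition on $t$ cannot be weakened. If $t\in[k-1]$ and $n=k+t$, then every partition of $[n]$ has at most $k-1$ nonsingleton elements, while the kernel is nontrivial by Theorem~\ref{t:injective}.
\end{remark}

\subsection{The three color case}

Let $k=3$ and $d=2$, and write $u=(x_{c,1})_c$ and $v=(x_{c,2})_c$. We regard $\cS^0$ as the ring of polynomials in $u,v\in W\coloneqq\{w\in\C^3\colon\sum_cp_cw_c=0\}$. Let $\cP_l$ be the space of forms of degree $l$ in $u\in W$; it has dimension $l+1$ for $l\ge 0$. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in $u$, and put
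\[
M_l\coloneqq\sum_cp_cu_c^l,\qquad\Delta\coloneqq\prod_{a<b}(u_b-u_a),\qquad D\coloneqq\det(\mathbf 1,u,v).
\]
The highest weight vectors of weight $(l+j,j)$ in $\cS^0$ form the space $D^j\cP_l$. Let $V_{l,j}\subseteq V'_{l,j}$ consist of those $f\in\cP_l$ for which $D^jf$ lies in $\cR^0$ and in $\cQ^0$, respectively. By Section~\ref{s:sw},
\begin{equation}\label{e:rm}
r_m=\sum_{l+2j=m}\Bigl(\binom mj-\binom m{j-1}\Bigr)\dim V_{l,j}.
\end{equation}
The same sum with $\cP_l$ in place of $V_{l,j}$ equals $2^m$. The space $V_{m,0}$ is spanned by the products of $M_2,M_3,\dots$ of degree $m$.

The zeros of $\Delta$ in $W$ are the three lines spanned by the vectors
\[
w_c\coloneqq\frac{\mathbf 1_{\{c\}}-p_c\mathbf 1}{\sqrt{p_c(1-p_c)}}.
\]
Put $\gamma_c\coloneqq(1-2p_c)/\sqrt{p_c(1-p_c)}$ and $\ev f\coloneqq(f(w_1),f(w_2),f(w_3))$. For $a\neq b$ we have $p_a+p_b<1$, and so $\gamma_a^2=\gamma_b^2$ only if $p_a=p_b$. Lastly, let $\cT\subseteq\cS^0$ be generated by $\cR^0$ and the restrictions of all polynomials symmetric in $x_1,x_2,x_3$.

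\begin{lemma}\label{l:three}\leavevmode
\begin{enumerate}[(i)]
\item $D^2\cT$, $D\Delta\cT$ and $\Delta^2\cT$ are contained in $\cR^0$.
\item Every $f\in V'_{l,1}$ is divisible by $\Delta$. Every $f\in V'_{m,0}$ with $\ev f=0$ is divisible by $\Delta^2$. If $p_c=1/2$ and $m$ is odd, then $f(w_c)=0$ for all $f\in V'_{m,0}$.
\item For $m\ge2$, $\ev V_{m,0}$ is spanned by the vectors $(\gamma_c^{m-2s})_c$ with $1\le s\le m/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Multiplying $3\times3$ matrices gives
\[
\det(P_{f_ig_jh})=p_1p_2p_3\,\det(f_i(x_c))\,\det(g_j(x_c))\,h(x_1)h(x_2)h(x_3).
\]
Choosing the monomials $1,z_1,z_2$ or $1,z_1,z_1^2$, we can make each determinant on the right equal to $D$ or to $\Delta$. By polarization, the products $h(x_1)h(x_2)h(x_3)$ span the symmetric polynomials.

(ii). Let $\{a,b,c\}=[3]$. The components of $\nabla_{ab}$ differentiate in $u$ and in $v$ along $n_c\coloneqq\mathbf 1_{\{a\}}/p_a-\mathbf 1_{\{b\}}/p_b\in W$, which is not parallel to $w_c$. The $v$-derivative of $Df$ at $(w_c,0)$ is $\det(\mathbf 1,w_c,n_c)f(w_c)$, so $f\in V'_{l,1}$ vanishes on all three lines. If $f\in V'_{m,0}$ and $\ev f=0$, then $f$ and its derivative along $n_c$ vanish on $\C w_c$, so $f$ vanishes there to second order. If $p_c=1/2$, then $p_c=p_a+p_b$, and the last condition defining $\cQ$ gives $f(w_c)=f(-w_c)$.

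(iii). The entries of $w_c$ satisfy $z^2=\gamma_cz+1$. Hence at $w_c$ we have $M_1=0$, $M_2=1$ and $M_{l+1}=\gamma_cM_l+M_{l-1}$. A product of $s$ of the polynomials $M_2,M_3,\dots$ of total degree $m$ is therefore a monic polynomial in $\gamma_c$ of degree $m-2s$ with the parity of $m$, and its coefficients do not depend on $c$.
\end{proof}

\begin{lemma}\label{l:T}
If $p_1,p_2,p_3$ are distinct, then $\cT$ contains $e_1\ne0$, the space $\cP_2$, and all homogeneous elements of $\cS^0$ of degree at least $3$.
\end{lemma}

\begin{proof}
At $\mathbf 1_{\{c\}}-p_c\mathbf 1$, the forms $e_1^2$, $e_2$ and $M_2$ take the values $(1-3p_c)^2$, $3p_c^2-2p_c$ and $p_c-p_c^2$. These are three independent quadratics, evaluated at three distinct numbers. So $e_1^2,e_2,M_2$ form a basis of $\cP_2$. The zeros of $e_1$ in $W$ are the multiples of $(p_2-p_3,p_3-p_1,p_1-p_2)$, and $e_3$ is nonzero at this vector. Hence $\cP_3=e_1\cP_2+\C e_3\subseteq\cT$.

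Let $\xi=e_1$ and $\eta$ be a basis of the linear forms on $W$. Since $\cT$ is stable under $GL_2$, it contains $\xi(u)$, $\xi(v)$, all monomials of degree at least $2$ in $\eta(u),\eta(v)$, and
\[
\xi(u)\eta(u),\qquad\xi(v)\eta(v),\qquad\xi(u)\eta(v)+\xi(v)\eta(u).
\]
Multiplying the last element by $\xi(u)$ and by $\xi(v)$, we find that $\xi(u)^2\eta(v)$ and $\xi(v)^2\eta(u)$ also lie in $\cT$. Every monomial of degree at least $3$ is a product of the monomials just found.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:three}]
The uniform case was explained in the introduction; there are $(3^{n-1}+1)/2$ partitions with at most three elements.

\setcounter{step}{0}
\begin{step}
The theorem holds if exactly two entries of $p$ are equal.
\end{step}

Relabel the colors so that $p_1=p_2\ne p_3$. If $p_3\ne1/2$, then Theorem~\ref{t:family} applies. The number of admissible partitions is $1,0,1$ for $m=0,1,2$ and $2^{m-1}-m$ for $m\ge3$, so \eqref{e:binom} gives the rank $a_n$.

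We treat $p_3=1/2$ by comparison. For any $p_1=p_2\ne p_3$, the algebra $\cT$ contains the restrictions of $\sum_cf(x_c)$ and $P_f$, and hence those of $f(x_3)$ and $f(x_1)+f(x_2)$. So $\cT=(\cS^0)^G$. By Lemma~\ref{l:three}(i) and (ii):
\begin{itemize}
\item for $j\ge2$, both $V_{l,j}$ and $V'_{l,j}$ consist of all $f$ for which $D^jf$ is $G$-invariant;
\item $V_{l,1}=V'_{l,1}=\Delta\cP_{l-3}^G$;
\item the kernel of $\ev$ is $\Delta^2\cP_{m-6}^G$ on both $V_{m,0}$ and $V'_{m,0}$.
\end{itemize}
Since $G$ acts on $W$ by a reflection, none of these dimensions depends on $p$. We have $\gamma_1=\gamma_2\ne0$ and $\gamma_1^2\ne\gamma_3^2$. By Lemma~\ref{l:three}(iii), $\ev V_{m,0}$ has dimension $1$ for $m=2,3$ and dimension $2$ for $m\ge4$, except that the dimension is $1$ when $m$ is odd and $p_3=1/2$. Thus at $p_3=1/2$, $r_m$ drops by one for odd $m\ge5$ and is otherwise unchanged. This gives the rank $a_n-\odd_n(5)$.

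For $f\in V'_{m,0}$ we have $f(w_1)=f(w_2)$. Together with Lemma~\ref{l:three}(ii), this shows that $\ev V'_{m,0}=\ev V_{m,0}$ when $p_3=1/2$ and $m\ge3$. So $\cR^0$ and $\cQ^0$ agree in degrees $m\ge3$. They agree for $m\le2$ by Step 1 in the proof of Theorem~\ref{t:family}. Hence the range is $Q_{n,p}$.

\medskip
From now on $p_1<p_2<p_3$. Put $\epsilon_m\coloneqq I(m\text{ is odd and }p_3=1/2)$. By Lemma~\ref{l:three}(iii), $\dim\ev V_{m,0}=3-\epsilon_m$ for $m\ge6$.

\begin{step}
For $m\ge8$, $r_m=2^m-3m-\epsilon_m$, and $\cR^0$ and $\cQ^0$ agree in degree $m$.
\end{step}

Let $l+2j=m\ge7$. Lemmas~\ref{l:three} and~\ref{l:T} give $V_{l,j}=\cP_l$ if $j\ge2$. If $j=1$, they give $V_{l,1}=V'_{l,1}=\Delta\cP_{l-3}$, which has codimension $3$ in $\cP_l$. So by \eqref{e:rm},
\begin{equation}\label{e:rm2}
r_m=2^m-3(m-1)-(m+1-\dim V_{m,0}),\qquad m\ge7.
\end{equation}
For $m\ge8$, the same lemmas show that on both $V_{m,0}$ and $V'_{m,0}$, the map $\ev$ has kernel $\Delta^2\cP_{m-6}$ and rank $3-\epsilon_m$. Both spaces thus have dimension $m-2-\epsilon_m$, and the claim follows.

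\begin{step}
$(r_0,\dots,r_6)=(1,0,1,1,4,11,36)$.
\end{step}

Since $N(p)\ge6$, Theorem~\ref{t:injective} shows that for $m\le5$, $r_m$ is the number of partitions of $[m]$ without singletons. For $m=6$, we have $\Delta^2\in V_{6,0}$ and hence $\dim V_{6,0}\ge4$. Also $\Delta e_1\in V_{4,1}$ and $V_{2,2}=\cP_2$. So \eqref{e:rm} gives $r_6\ge4+5+27=36$.

There are $41$ partitions of $[6]$ without singletons. The permutation representation on the $15$ perfect matchings contains the irreducible representation of shape $(2,2,2)$, which has dimension $5$; see \cite[Section VII.2]{Mac}. This shape has three rows and so does not occur in $\cS^0$. Hence $r_6\le41-5$.

\begin{step}
$r_7=105$ if $p=(\frac16,\frac13,\frac12)$, and $r_7=106$ otherwise.
\end{step}

By \eqref{e:rm2}, $r_7=102+\dim V_{7,0}$. The space $V_{7,0}$ is spanned by the four products $M_3M_2^2$, $M_4M_3$, $M_5M_2$ and $M_7$. It contains $\Delta^2e_1\in\ker\ev$, so its dimension is at least $4-\epsilon_7$. This settles the case $p_3\ne1/2$. If $p=(\frac16,\frac13,\frac12)$, then $N(p)=6$. Substituting $x_{c,i}=u_c$ for all $i$ in \eqref{e:frob} gives a relation among the four products in which $M_7$ has a nonzero coefficient. So the dimension is $3$.

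It remains to consider $p_3=1/2$ and $p_1,p_2\ne1/3$. Let $w_0$ be a multiple of $(p_2-p_3,p_3-p_1,p_1-p_2)$ with $M_2(w_0)=1$. At $w_0$ we have $e_1=0$, and hence $M_{l+3}=-e_2M_{l+1}+e_3M_l$. In particular, $M_3=e_3\ne0$ and $M_4=-e_2$ there. Put $s_c\coloneqq M_4(w_c)$. This recursion and the one in the proof of Lemma~\ref{l:three}(iii) give
\begin{equation}\label{e:seven}
(M_3M_2^2,\ M_4M_3,\ M_7)(w_c)=M_3(w_c)\,(1,\ s_c,\ s_c^2+2s_c),\qquad c=0,1,2,
\end{equation}
where $M_3(w_c)\ne0$. For $c=1,2$, we have $p_1p_2=p_c/2-p_c^2$, and
\[
s_c=\frac1{p_c(1-p_c)}-3,\qquad
s_0=\frac{1-12p_1p_2}{1-14p_1p_2}=\frac{1-6p_c+12p_c^2}{1-7p_c+14p_c^2}.
\]
Thus $s_1\ne s_2$, and
\[
s_c-s_0=\frac{(1-3p_c)^3(1-2p_c)}{p_c(1-p_c)(1-7p_c+14p_c^2)}\ne0.
\]
By \eqref{e:seven}, evaluation at $w_0,w_1,w_2$ has rank $3$ on $V_{7,0}$. It kills $\Delta^2e_1$, and so $\dim V_{7,0}=4$. This proves Step 4.

\medskip
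We have $\sum_m\binom nm(2^m-3m)=3^n-3n2^{n-1}$. For $m=0,\dots,7$, the differences $r_m-(2^m-3m)$ are $0,1,3,2,0,-6,-10,-1$, except that the last one is $-2$ when $p=(\frac16,\frac13,\frac12)$. Together with Step 2 and \eqref{e:binom}, this gives the three remaining ranks.

Finally, by \eqref{e:split}, each $\nu\in Q_{n,p}$ can be written uniquely as $\sum_{S\subseteq[n]}F_S\prod_{i\notin S}\bar x_i$, where $F_S\in\cQ^0$ is multilinear in the coordinates in $S$. It lies in the range exactly when every $F_S$ lies in $\cR^0$. By Step 2 and Section~\ref{s:sw}, this is automatic for $|S|\ge8$. The marginal of $\nu$ on a set $S'$ is obtained by setting $x_{c,i}=1$ for all $c$ and all $i\notin S'$, and its components are the $F_S$ with $S\subseteq S'$. The description of the range follows.
\end{proof}

\end{document}
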